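\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dY}{\delta Y}
\newcommand{\dZ}{\delta Z}
\newcommand{\HYP}[1]{\ensuremath{(\mathbf{H}#1)}}

\title{A short convergence proof for linear multi-step schemes for BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

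\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chassagneux's convergence theorem for linear multi-step approximations of BSDEs with a driver depending on $z$. The error on $Y$ is written as a sum of martingales multiplied by bounded deterministic coefficients. This one formula controls both $Y$ and $Z$, and the rest of the argument uses only the triangle and Cauchy--Schwarz inequalities. The sign and support conditions of the original statement are not needed: Dahlquist's root condition is enough. We also derive the order conditions and the rates of the Adams and Predictor-Corrector methods.
\end{abstract}

\noindent{\bf MSC Classification (2000):} 60H10, 65C30.

\section{Introduction}

This note concerns the time discretization of the decoupled forward-backward system
\begin{align}
X_t&=X_0+\int_0^t b(X_s)\ud s+\int_0^t\sigma(X_s)\ud W_s, \label{eq X}\\
Y_t&=g(X_T)+\int_t^T f(Y_s,Z_s)\ud s-\int_t^T Z_s\ud W_s. \label{eq Y}
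\end{align}
Here $W$ is a $d$-dimensional Brownian motion on $(\Omega,\cF,(\cF_t)_{0\le t\le T},\mathbb P)$, the functions $b$, $\sigma$, $f$ are Lipschitz, and $g$ is $C^1$ with bounded gradient. The process $Y$ is scalar and $Z$ is a row vector of length $d$. Well-posedness is due to Pardoux and Peng \cite{PP90}. For smooth data \cite{PP92}, one has $Y_t=u(t,X_t)$ and $Z_t=(\nabla u^\top\sigma)(t,X_t)$, both square integrable, where
\begin{equation}\label{eq pde}
L^{(0)}u=-f(u,\nabla u^\top\sigma),\quad u(T,\cdot)=g,\qquad
L^{(0)}:=\partial_t+b\cdot\nabla+\tfrac12\mathrm{Tr}[\sigma\sigma^\top\nabla^2].
\end{equation}

Euler schemes for \eqref{eq Y} were analysed in \cite{BT04,Zha04}. Higher orders were reached by multi-step methods for special drivers \cite{ZZJ10} and by Runge--Kutta methods \cite{CC14}. Chassagneux \cite{Cha13} treated linear multi-step methods for general diffusions and drivers. His main theorem says that, under a positivity condition on the coefficients, a truncation error of order $m$ gives a global error of order $m$. Stability under the weaker root condition was obtained later by Tang and Xiong \cite{TX22} and, for Predictor-Corrector schemes, by Han and Ji \cite{HJ21}. Our aim is a simpler proof of Chassagneux's theorem.

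\medskip
Let $\pi=\{0=t_0<\dots<t_n=T\}$ be a grid, $h_i=t_{i+1}-t_i$ and $|\pi|=\max_ih_i$. It is convenient to put $h_n:=h_{n-1}$ and $t_{n+1}:=T+h_n\le 2T$. We write $\E_i$ for $\E[\,\cdot\,|\cF_{t_i}]$. Throughout, the grids satisfy, for a fixed $\kappa\ge1$,
\begin{equation}\label{eq grid}
h_i\le\kappa\,h_{i+1},\qquad 0\le i<n .
\end{equation}

\begin{Definition}[Linear multi-step methods, \cite{Cha13}]\label{de scheme}
Let $r\ge1$.

(i) For $n-r<i\le n$, the starting values $(Y_i,Z_i)$ are given in $L^2(\cF_{t_i})$.

(ii) For $i\le n-r$,
\begin{equation}\label{eq scheme}
\left\{
\begin{aligned}
Y_i&=\E_i\Big[\sum_{j=1}^r a_jY_{i+j}+h_i\sum_{j=0}^r b_{i,j}f(Y_{i+j},Z_{i+j})\Big],\\
Z_i&=\E_i\Big[\sum_{j=1}^r\alpha_jH^Y_{i,j}Y_{i+j}+h_i\sum_{j=1}^r\beta_{i,j}H^f_{i,j}f(Y_{i+j},Z_{i+j})\Big].
\end{aligned}
\right.
\end{equation}
The real coefficients are bounded by a constant $\Lambda$, and $\sum_ja_j=\sum_j\alpha_j=1$. Each weight $H\in\{H^Y_{i,j},H^f_{i,j}\}$ is an $\cF_{t_{i+j}}$-measurable row vector with
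\begin{equation}\label{eq H}
\E_i[H]=0,\qquad h_i\,\E_i\big[|H|^2\big]\le\Lambda .
\end{equation}
\end{Definition}

For small $|\pi|$, the equation for $Y_i$ is a contraction, so the scheme has a unique solution in $L^2$. The errors to be estimated are
\[
\cE_Y(\pi):=\max_i\E\big[|Y_{t_i}-Y_i|^2\big],\qquad
\cE_Z(\pi):=\sum_ih_i\,\E\big[|Z_{t_i}-Z_i|^2\big].
\]
High order is obtained with the following weights.

\begin{Definition}[\cite{CC14}]\label{de weights}
Let $\cB^m$ be the set of bounded measurable $\psi:[0,1]\to\R$ such that $\int_0^1\psi(x)Q(x)\ud x=Q(0)$ for every polynomial $Q$ of degree at most $m$. For $\psi=(\psi^\ell)_{\ell\le d}$ with entries in $\cB^m$, we write $\psi\in\cB^m$ and set
\[
H^\psi_{t,\theta}:=\Big(\frac1\theta\int_t^{t+\theta}\psi^\ell\Big(\frac{s-t}{\theta}\Big)\ud W^\ell_s\Big)_{1\le\ell\le d}.
\]
\end{Definition}

\begin{Remark}\label{re hyp}
Two hypotheses used tacitly in \cite{Cha13} have been made explicit.

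(i) The moment bound in \eqref{eq H} is written there without conditioning, but the stability proof uses the conditional form. The two forms coincide for the weights $H^\psi_{t_i,\theta}$, for which the convergence theorem of \cite{Cha13} is stated, since these are independent of $\cF_{t_i}$.

(ii) The same proof absorbs a multiple of $|\pi|\sum_k\E|\dZ_k|^2$ into $\sum_kh_k\E|\dZ_k|^2$. This requires $|\pi|\le\kappa\min_kh_k$, which is stronger than \eqref{eq grid}. With no condition on the grid the theorem is false, see Example \ref{ex grid}.
\end{Remark}

The difficulty of the theorem lies in the stability estimate. In \cite{Cha13}, $Y$ is bounded by stacking $r$ values and iterating a companion matrix. Then $Z$ is bounded by a separate energy argument, based on convexity and on Young's inequality with a tuned parameter. A discrete Gronwall lemma joins the two bounds. We replace this by one observation: \emph{the response of the linear part of the scheme to a single perturbation is a martingale times a bounded deterministic sequence}. The size of the martingale bounds the error on $Y$, and its increments bound the error on $Z$. The driver is then absorbed on short time intervals.

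The ingredients are classical. Variation of constants for difference equations belongs to the ODE theory \cite{Dah56,Hen62}. Unrolled forms of the Euler scheme for BSDEs appear in \cite{BD07,GT16}. Bounding $Z$ by a conditional variance of $Y$ is standard \cite{BT04,Zha04}, and so is working on short intervals. What we claim is the proof obtained by combining them, not the sufficiency of the root condition, for which see \cite{TX22,HJ21}. We have compared proofs step by step only with \cite{Cha13}.

\medskip
Section 2 proves stability and convergence. The main result is Theorem \ref{th main}, and its proof needs only Proposition \ref{pr stab} and the definitions of Section \ref{sse def}. The order conditions, and the Adams methods of Section 3, are included so that the explicit rates do not depend on outside results either.

\paragraph{Notations}
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$. Constants $C$ and $K$ depend only on $T$, $d$, $r$, $\Lambda$, $\kappa$, the Lipschitz constant of $f$, and the bounds in the hypotheses of each statement. They never depend on $\pi$. The symbol $O(x)$ denotes a random variable bounded by $Cx$.

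\section{General convergence results}

\subsection{$L^2$-stability}

Let $(\tilde Y_i,\tilde Z_i)$ solve the \emph{perturbed scheme}: it has its own starting values, and random variables $\zeta^Y_i,\zeta^Z_i\in L^2(\cF_{t_i})$ are added to the two right-hand sides of \eqref{eq scheme}. Put $\dY_i=\tilde Y_i-Y_i$ and $\dZ_i=\tilde Z_i-Z_i$. We count the starting errors as perturbations, by setting $(\zeta^Y_i,\zeta^Z_i):=(\dY_i,\dZ_i)$ for $i>n-r$. The total size of the perturbations is
\[
D:=\sum_{i=0}^n\|\zeta^Y_i\|+\Big(\sum_{i=0}^nh_i\|\zeta^Z_i\|^2\Big)^{1/2}.
\]
The first condition below is the hypothesis of \cite{Cha13}. The second is the one we use.
\begin{itemize}
\item[\HYP{c}] The $a_j$ are non-negative with sum $1$, and $\alpha_j=0$ whenever $a_j=0$.
\item[\HYP{r}] There is $M\ge1$ such that every real sequence with $x_p=\sum_{j=1}^ra_jx_{p-j}$ for $p\ge r$ satisfies $\sup_p|x_p|\le M\max_{0\le p<r}|x_p|$.
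\end{itemize}
Under \HYP{c}, each $x_p$ is an average of earlier terms, so \HYP{r} holds with $M=1$. In general, \HYP{r} is Dahlquist's root condition: the roots of $y^r-\sum_ja_jy^{r-j}$ have modulus at most $1$, and those of modulus $1$ are simple.

\begin{Proposition}\label{pr stab}
Under \HYP{r}, for $|\pi|$ small enough,
\[
\max_{0\le i\le n}\|\dY_i\|+\Big(\sum_{i=0}^nh_i\|\dZ_i\|^2\Big)^{1/2}\le CD .
\]
\end{Proposition}

\begin{proof}
Define $\xi^Y_l,\xi^Z_l\in L^2(\cF_{t_l})$, for $0\le l\le n$, by
\begin{equation}\label{eq xi}
\dY_l=\sum_{j=1}^ra_j\E_l[\dY_{l+j}]+\xi^Y_l,\qquad
\dZ_l=\sum_{j=1}^r\alpha_j\E_l[H^Y_{l,j}\dY_{l+j}]+\xi^Z_l .
\end{equation}
In this proof, sums over $j$ are empty when $l>n-r$. By \eqref{eq H} and the conditional Cauchy--Schwarz inequality, any weight $H$ of step $l$ and any scalar $V\in L^2$ satisfy
\begin{equation}\label{eq CS}
\sqrt{h_l}\,\|\E_l[HV]\|\le\sqrt\Lambda\,\|V-\E_lV\|\le\sqrt\Lambda\,\|V\| .
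\end{equation}

\noindent1. \emph{The error as a sum of martingales.}
Define real numbers $c_{l,k}$, backwards in $l$, by $c_{l,k}=\mathbf 1_{\{l=k\}}+\sum_ja_jc_{l+j,k}$. For fixed $k$, this sequence vanishes for $l>k$. It equals $\mathbf 1_{\{l=k\}}$ for $l\ge\min(k,n-r+1)$, and below that index it follows the recursion of \HYP{r}. Hence $|c_{l,k}|\le M$. Backward induction and the tower property give
\begin{equation}\label{eq key}
\dY_l=\sum_{k=l}^nc_{l,k}\,\E_l[\xi^Y_k].
\end{equation}
With $S_i:=\sum_{k\ge i}\|\xi^Y_k\|$, we obtain $\|\dY_i\|\le MS_i$. Moreover, for $i\le l\le n-r$,
\[
\dY_{l+j}-\E_l[\dY_{l+j}]=\sum_{k\ge i}c_{l+j,k}\,(\E_{l+j}-\E_l)\xi^Y_k .
\]
Martingale increments are orthogonal, so for any $V\in L^2$,
\[
\sum_{l=0}^{n-r}\|(\E_{l+j}-\E_l)V\|^2=\sum_{l=0}^{n-r}\big(\|\E_{l+j}V\|^2-\|\E_lV\|^2\big)\le j\|V\|^2 .
\]
The triangle inequality in $\ell^2(L^2)$, applied to the sum over $k$, therefore yields
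\[
\Big(\sum_{l=i}^{n-r}\|\dY_{l+j}-\E_l[\dY_{l+j}]\|^2\Big)^{1/2}\le M\sqrt r\,S_i .
\]
By \eqref{eq xi} and \eqref{eq CS}, we conclude that
\begin{equation}\label{eq linear}
\|\dY_i\|+\Big(\sum_{l\ge i}h_l\|\dZ_l\|^2\Big)^{1/2}\le CS_i+\Big(\sum_{l\ge i}h_l\|\xi^Z_l\|^2\Big)^{1/2}.
\end{equation}

\noindent2. \emph{The driver.}
Set
\[
e_l:=\|\dY_l\|+\|\dZ_l\|,\qquad G_i:=D+\sum_{l=i}^nh_le_l,\qquad G_{n+1}=D .
\]
The differences $\xi_l-\zeta_l$ consist of the terms of the scheme that contain $f$. Since $f$ is Lipschitz, \eqref{eq CS} and \eqref{eq grid} give
\begin{equation}\label{eq driver}
\|\xi^Y_l-\zeta^Y_l\|+\sqrt{h_l}\,\|\xi^Z_l-\zeta^Z_l\|\le C\sum_{j=0}^rh_le_{l+j}\le C\kappa^r\sum_{j=0}^rh_{l+j}e_{l+j}.
\end{equation}
The sum of these bounds over $l\ge i$ is at most $CG_i$. As an $\ell^2$ norm is at most the $\ell^1$ norm, \eqref{eq linear} becomes
\begin{equation}\label{eq apriori}
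\|\dY_i\|+\Big(\sum_{l\ge i}h_l\|\dZ_l\|^2\Big)^{1/2}\le CG_i,\qquad 0\le i\le n .
\end{equation}

\noindent3. \emph{Doubling.}
It remains to show that $G_0\le CD$. The sequence $G$ is non-increasing, so \eqref{eq apriori} gives $\sum_{l\ge i}h_le_l^2\le K^2G_i^2$ for some $K>0$. By the Cauchy--Schwarz inequality, for $i<k\le n+1$,
\[
G_i-G_k=\sum_{l=i}^{k-1}h_le_l\le K\sqrt{t_k-t_i}\;G_i .
\]
Thus $G_i\le2G_k$ whenever $t_k-t_i\le\tau:=(2K)^{-2}$. Suppose $|\pi|\le\tau/2$. Go from $t_0$ to $t_{n+1}$ by jumping each time to the farthest grid point within distance $\tau$. Every jump but the last is longer than $\tau/2$, so there are at most $1+4T/\tau$ jumps. Hence $G_0\le2^{1+4T/\tau}D$.
\end{proof}

\begin{Remark}
(i) Since $(\sum_{i\le n-r}\|\zeta^Y_i\|)^2\le T\sum_{i\le n-r}h_i^{-1}\|\zeta^Y_i\|^2$, the proposition implies $L^2$-stability in the sense of \cite{Cha13}. As in that paper, the filtration may be arbitrary.

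(ii) By \eqref{eq key}, $|\dY_l|\le M\,\E_l[\sum_k|\xi^Y_k|]$. Doob's inequality then gives the stronger bound $\|\max_l|\dY_l|\,\|\le2MS_0\le CD$.
\end{Remark}

\subsection{Study of the order}

\subsubsection{Definitions}\label{sse def}

For $i\le n-r$, let $(\check Y_i,\check Z_i)$ be the output of step $i$ of \eqref{eq scheme} when its inputs are the exact values $(Y_{t_{i+j}},Z_{t_{i+j}})$, $1\le j\le r$. The local and global truncation errors of \cite{Cha13} are
\[
\eta_i:=h_i^{-2}\|Y_{t_i}-\check Y_i\|^2+\|Z_{t_i}-\check Z_i\|^2,\qquad \cT(\pi):=\sum_{i=0}^{n-r}h_i\eta_i .
\]

\begin{Definition}\label{de order}
The scheme is of \emph{order $m$} if $\cT(\pi)\le C|\pi|^{2m}$ for all small enough $|\pi|$, whenever $u$ is sufficiently smooth.
\end{Definition}

The exact solution $(\tilde Y_i,\tilde Z_i)=(Y_{t_i},Z_{t_i})$ solves the perturbed scheme with
\begin{equation}\label{eq residual}
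\zeta^Y_i=Y_{t_i}-\check Y_i+h_ib_{i,0}\big(f(\check Y_i,\check Z_i)-f(Y_{t_i},Z_{t_i})\big),\qquad
\zeta^Z_i=Z_{t_i}-\check Z_i,
\end{equation}
for $i\le n-r$. We call these perturbations the \emph{residuals}.

\subsubsection{Sufficient condition for order $m$}

Let $L^{(\ell)}=\sum_k\sigma^{k\ell}\partial_{x_k}$ for $1\le\ell\le d$. We write $v\in\cG^q_b$ if the operators $L^{(0)},\dots,L^{(d)}$ can be applied to $v$ up to $q$ times in any order, with It\^o's formula valid at each stage, and all the functions so obtained are continuous and bounded. The function $v$ itself need not be bounded. Put $v^{[k]}=(L^{(0)})^kv$ and $v_t=v(t,X_t)$. The following expansions are due to \cite{CC14}.

\begin{Proposition}\label{pr expansion}
Let $q\ge1$ and $t<t+\theta\le T$.

(i) If $v\in\cG^q_b$, then
\[
\E[v_{t+\theta}|\cF_t]=\sum_{k<q}\frac{\theta^k}{k!}v^{[k]}_t+O(\theta^q).
\]

(ii) If $v\in\cG^{q+1}_b$ and $\psi\in\cB^{q-1}$, then for $1\le\ell\le d$,
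\[
\E\big[(H^\psi_{t,\theta})^\ell\,v_{t+\theta}\big|\cF_t\big]=\sum_{k<q}\frac{\theta^k}{k!}(L^{(\ell)}v^{[k]})_t+O(\theta^q).
\]
\end{Proposition}

\begin{proof}
For (i), iterate the identity $\E[v_{t+\theta}|\cF_t]=v_t+\int_t^{t+\theta}\E[v^{[1]}_s|\cF_t]\ud s$.

For (ii), apply It\^o's formula to $s\mapsto\sum_{k\le q}\frac{(t+\theta-s)^k}{k!}v^{[k]}_s$ on $[t,t+\theta]$. Its final value is $v_{t+\theta}$. Its initial value is $\cF_t$-measurable and contributes nothing. Its drift telescopes to $\frac{(t+\theta-s)^q}{q!}v^{[q+1]}_s$ and contributes $O(\theta^{q+1/2})$. By the It\^o isometry, the martingale part contributes
\[
\int_0^1\psi^\ell(x)\sum_{k\le q}\frac{\theta^k(1-x)^k}{k!}\,\E\big[(L^{(\ell)}v^{[k]})_{t+\theta x}\big|\cF_t\big]\ud x .
\]
The term $k=q$ is $O(\theta^q)$. For $k<q$, apply (i) to $L^{(\ell)}v^{[k]}\in\cG^{q-k}_b$. Up to $O(\theta^q)$, the sum is then a polynomial in $x$ of degree at most $q-1$, and integration against $\psi^\ell$ evaluates it at $x=0$.
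\end{proof}

For a given $i$, write $\theta_j=t_{i+j}-t_i$. In the next proposition and its applications, the weights are $H^Y_{i,j}=H^\psi_{t_i,\theta_j}$ and $H^f_{i,j}=H^\phi_{t_i,\theta_j}$. They satisfy \eqref{eq H}, after enlarging $\Lambda$ if necessary.

\begin{Proposition}\label{pr order}
Let $m\ge2$, $u\in\cG^{m+1}_b$, $\psi\in\cB^{m-1}$ and $\phi\in\cB^{m-2}$. Assume that, for every $i\le n-r$,
\begin{align*}
(C^Y)_m:&\quad\sum_{j=1}^ra_j\theta_j^p=p\,h_i\sum_{j=0}^rb_{i,j}\theta_j^{p-1},&&1\le p\le m,\\
(C^Z)_m:&\quad\sum_{j=1}^r\alpha_j\theta_j^p=p\,h_i\sum_{j=1}^r\beta_{i,j}\theta_j^{p-1},&&1\le p\le m-1,
\end{align*}
where $0^0=1$. Then the residuals satisfy $\zeta^Y_i=O(\theta_r^{m+1})$ and $\zeta^Z_i=O(\theta_r^m)$.
\end{Proposition}

\begin{proof}
By \eqref{eq pde}, $f(Y_t,Z_t)=-u^{[1]}_t$, and $Z^\ell_t=(L^{(\ell)}u)_t$. Apply Proposition \ref{pr expansion} to $u\in\cG^{m+1}_b$ and to $u^{[1]}\in\cG^m_b$. The terms of order zero cancel because $\sum_ja_j=\sum_j\alpha_j=1$, which leaves
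\begin{align*}
\zeta^Y_i&=\sum_{p=1}^m\frac{u^{[p]}_{t_i}}{p!}\Big(p\,h_i\sum_jb_{i,j}\theta_j^{p-1}-\sum_ja_j\theta_j^p\Big)+O(\theta_r^{m+1}),\\
(\zeta^Z_i)^\ell&=\sum_{p=1}^{m-1}\frac{(L^{(\ell)}u^{[p]})_{t_i}}{p!}\Big(p\,h_i\sum_j\beta_{i,j}\theta_j^{p-1}-\sum_j\alpha_j\theta_j^p\Big)+O(\theta_r^m).
\end{align*}
All the brackets vanish by assumption.
\end{proof}

On a uniform grid, $\theta_j=jh$, and $(C^Y)_m$, $(C^Z)_m$ are the conditions of \cite{Cha13}.

\subsection{Convergence results and examples}

\begin{Theorem}\label{th main}
Assume \HYP{c}, or more generally \HYP{r}. Suppose that the scheme is of order $m$ and that its starting values satisfy
\begin{equation}\label{eq start}
\max_{n-r<i\le n}\E\big[|Y_{t_i}-Y_i|^2+h_i|Z_{t_i}-Z_i|^2\big]\le C|\pi|^{2m}.
\end{equation}
Then, for $|\pi|$ small enough,
\[
\cE_Y(\pi)+\cE_Z(\pi)\le C|\pi|^{2m}.
\]
\end{Theorem}

\begin{proof}
By \eqref{eq residual}, $\|\zeta^Y_i\|\le Ch_i\sqrt{\eta_i}$ and $\|\zeta^Z_i\|\le\sqrt{\eta_i}$ for $i\le n-r$. Also $\sum_ih_i\sqrt{\eta_i}\le\sqrt{T\,\cT(\pi)}$. Together with \eqref{eq start}, this gives $D^2\le C\cT(\pi)+C|\pi|^{2m}\le C|\pi|^{2m}$. Proposition \ref{pr stab} completes the proof.
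\end{proof}

\begin{Corollary}\label{co main}
Under \HYP{r}, \eqref{eq start} and the assumptions of Proposition \ref{pr order}, we have $\cE_Y(\pi)+\cE_Z(\pi)\le C|\pi|^{2m}$ for $|\pi|$ small enough.
\end{Corollary}

\begin{proof}
We have $t_{i+r}-t_i\le r|\pi|$ and $\sum_i(t_{i+r}-t_i)\le rT$. Proposition \ref{pr order} and \eqref{eq start} therefore give $D\le C|\pi|^m$, and Proposition \ref{pr stab} applies.
\end{proof}

\begin{Example}[Two methods of order 2]
Take a uniform grid and $r=2$, and let all unlisted coefficients be zero. The Nystr\"om method of \cite{Cha13} has $a_2=\alpha_2=1$ and $b_{i,1}=\beta_{i,2}=2$. The backward differentiation method has $(a_1,a_2)=(\frac43,-\frac13)$, $b_{i,0}=\frac23$ and $\alpha_1=\beta_{i,1}=1$. Both satisfy $(C^Y)_2$ and $(C^Z)_2$. The first satisfies \HYP{c}. The second does not, but its roots are $1$ and $\frac13$, so \HYP{r} holds. Corollary \ref{co main} applies to both with $m=2$.
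\end{Example}

\begin{Example}[A condition on the grid is needed]\label{ex grid}
Let $d=1$, $X=W$, $g=0$ and $f(y,z)=z$, so that $(Y,Z)=0$ and $\cT(\pi)=0$. The explicit Euler scheme
\[
Y_i=\E_i[Y_{i+1}+h_iZ_{i+1}],\qquad Z_i=h_i^{-1}\E_i[(W_{t_{i+1}}-W_{t_i})Y_{i+1}]
\]
satisfies \HYP{c}. The starting values $Y_n=|\pi|h_{n-1}^{-1/2}(W_T-W_{t_{n-1}})$ and $Z_n=0$ satisfy \eqref{eq start} with $m=1$. They give $Y_{n-1}=0$ and $Z_{n-1}=|\pi|h_{n-1}^{-1/2}$. If $h_{n-2}=|\pi|$ and $h_{n-1}=|\pi|^4$, then $Y_{n-2}=1$, however small $|\pi|$ is.
\end{Example}

\section{Adams methods}

Take $a=\alpha=(1,0,\dots,0)$, so that \HYP{c} holds. Define the remaining coefficients by the quadrature identities
\[
\int_{t_i}^{t_{i+1}}Q=h_i\sum_{j=0}^rb_{i,j}Q(t_{i+j}),\qquad
\int_{t_i}^{t_{i+1}}R=h_i\sum_{j=1}^r\beta_{i,j}R(t_{i+j}),
\]
for all polynomials with $\deg Q\le r$ and $\deg R\le r-1$. These coefficients are averages of Lagrange polynomials over $[t_i,t_{i+1}]$. They are bounded under \eqref{eq grid}: in each factor $(t-t_{i+k})/(t_{i+j}-t_{i+k})$, with $p=\max(j,k)$, the numerator has modulus at most $\theta_p\le r\kappa^rh_{i+p-1}$ and the denominator has modulus at least $h_{i+p-1}$.

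This defines the implicit method $(AMB)_r$ of \cite{Cha13}. The Predictor-Corrector method $(PC)_r$ is obtained from it by replacing $f(Y_i,Z_i)$ in \eqref{eq scheme} with $f(P_i,Z_i)$, where
\[
P_i:=\E_i\Big[Y_{i+1}+h_i\sum_{j=1}^r\beta_{i,j}f(Y_{i+j},Z_{i+j})\Big].
\]

\begin{Theorem}
Let $u\in\cG^{r+2}_b$, $\psi\in\cB^r$ and $\phi\in\cB^{r-1}$, and assume \eqref{eq start} with $m=r+1$. Then, for $|\pi|$ small enough, both $(AMB)_r$ and $(PC)_r$ satisfy $\cE_Y(\pi)+\cE_Z(\pi)\le C|\pi|^{2(r+1)}$.
\end{Theorem}

\begin{proof}
1. The quadrature identities, applied to the powers of $t-t_i$, are $(C^Y)_{r+1}$ and $(C^Z)_{r+1}$. Corollary \ref{co main} gives the result for $(AMB)_r$.

2. For $(PC)_r$, the predictors of the scheme and of its perturbed version differ by at most $C\sum_{j=1}^re_{i+j}$ in $L^2$. So \eqref{eq driver} still holds, and the proof of Proposition \ref{pr stab} is unchanged.

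3. The coefficients of the predictor satisfy $(C^Y)_r$. The expansion of $\zeta^Y_i$ in the proof of Proposition \ref{pr order}, which is also valid for $m=1$, shows that the predictor computed from the exact values equals $Y_{t_i}+O(\theta_r^{r+1})$. Hence the $Y$-residuals of $(PC)_r$ and $(AMB)_r$ differ by $O(h_i\theta_r^{r+1})$, and their $Z$-residuals coincide. We conclude as in Corollary \ref{co main}.
\end{proof}

\end{document}
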